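\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\br}{\mathbf r}

\title[Non-uniqueness of inviscid limits for weak shocks]{Non-uniqueness of inviscid limits for weak Lax shocks of an intermediate family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Vasseur proved that weak shocks of the 1D isentropic Euler system are unique and $L^2$-stable, up to shifts, among weak inviscid limits. We show that this principle is false for general strictly hyperbolic systems with a convex entropy. We extend the Euler system by four linearly degenerate fields in such a way that every weak shock of one family is the initial value of a continuum of different inviscid limits. The initial perturbations tend to zero uniformly, and the viscous solutions stay uniformly small. We also show that the $L^2$ stability estimate fails, whatever the constant and the shift, for arbitrarily weak slow shocks in the magnetohydrodynamics of a dusty gas. Both results come from a form of Fermi acceleration: contact waves of vanishing amplitude force a transverse wave to cross the shock arbitrarily many times, and each round trip increases its energy.
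\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a one-dimensional system of viscous conservation laws
\begin{equation}\label{visc}
U_t+F(U)_x=\nu U_{xx},\qquad t>0,\ x\in\R,
\end{equation}
and its formal limit
\begin{equation}\label{hyp}
U_t+F(U)_x=0 .
\end{equation}
We work near a constant state $U_*$, under the standard hypothesis:
\begin{itemize}
\item[(H)] the system is strictly hyperbolic, each field is genuinely nonlinear or linearly degenerate, and there is an entropy $\eta$ with $\nabla^2\eta>0$.
\end{itemize}
Let $\bar U$ be a weak Lax shock. If the initial values of \eqref{visc} converge to $\bar U(0)$ and have small total variation, then the solutions converge to $\bar U$, by Bianchini and Bressan \cite{BB}. For gas dynamics, Kang and Vasseur \cite{KVinv,KV2} showed that no bound on the variation is needed. They proved that every weak limit $U$ of Navier--Stokes solutions with well-prepared data satisfies, for some shift $X$,
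\begin{equation}\label{KV}
\int_\R\eta\big(U(t,x)\,|\,\bar U(t,x-X(t))\big)\,dx\le C\,\cE_0 .
\end{equation}
Here $\eta(U|\bar U)=\eta(U)-\eta(\bar U)-\nabla\eta(\bar U)\cdot(U-\bar U)$, and $\cE_0$ is the limit of the initial relative entropies. In particular, $\cE_0=0$ forces $U=\bar U$.

This suggests that weak inviscid limits are the natural class in which shocks are well posed in one dimension. For Lipschitz solutions this is true for every system satisfying (H) \cite{Daf,DiP,BDS}. The question is whether it remains true in the presence of a shock. We prove that it does not, even for one shock of arbitrarily small strength and for perturbations that vanish uniformly.

Both of our systems contain isentropic gas dynamics. Let
\[
V=(v,u),\qquad f_0(V)=(-u,p(v)),\qquad p(v)=v^{-\gamma},\qquad Q(v)=\frac{v^{1-\gamma}}{\gamma-1},
\]
with $\gamma>1$. Fix $V_*=(v_*,u_*)$ with $v_*>0$, put $a=\sqrt{-p'(v_*)}$, and let
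\[
\eta_0(V)=\tfrac12|u-u_*|^2+Q(v|v_*),\qquad q_0(V)=(p(v)-p(v_*))(u-u_*).
\]
This is an entropy pair for $V_t+f_0(V)_x=0$. We write $[\,\cdot\,]$ for the right value minus the left value. A \emph{2-shock} is a triple $(V_-,V_+,\s)$ such that
\begin{equation}\label{RH}
v_-<v_+,\qquad \s=\sqrt{-[p]/[v]},\qquad [u]=-\s[v].
\end{equation}
The sound speeds $a_\pm=\sqrt{-p'(v_\pm)}$ satisfy $a_+<\s<a_-$. By the convexity of $p$,
\begin{equation}\label{D}
D:=\s[\eta_0]-[q_0]=\s\Big(\frac{p(v_-)+p(v_+)}2[v]-\int_{v_-}^{v_+}p\,dv\Big)>0 .
\end{equation}
In each larger system below, $U_*$ and $U_\pm$ denote $V_*$ and $V_\pm$ completed by zeros, and $\bar U(t,x)=U_\pm$ for $\pm(x-\s t)>0$.

\subsection{Main results}
The first system is
\begin{equation}\label{six}
\left\{
\begin{aligned}
&v_t-u_x=0,\qquad u_t+p(v)_x=0,\qquad s_t=0,\\
&(b/K-\eta_0w)_t-\big((1+q_0)w\big)_x=0,\\
&(w-\eta_0b)_t-\big((1+q_0)b\big)_x=0,\\
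&(r+\cH)_t-\big(3ar+(1+q_0)bw\big)_x=0,
\end{aligned}\right.
\end{equation}
where $\eta_0,q_0$ are evaluated at $V$, and
\[
K=4a^2+s,\qquad \cH=\frac{b^2}{2K}+\frac{w^2}2-\eta_0bw .
\]
Its conserved variables are $U=(V,s,z,E)\in\R^6$, with $z=(b/K-\eta_0w,\ w-\eta_0b)$ and $E=r+\cH$. The characteristic speeds at $U_*$ are $-3a,-2a,-a,0,a,2a$, and $\bar U$ is a Lax shock of the fifth family. Let $\lambda$ be the largest speed at $U_+$. Let $\tilde V$ be the viscous profile of the gas shock, so that $\tilde U^\nu=(\tilde V((x-\s t)/\nu),0,0,0)$ solves \eqref{visc}.

\begin{theorem}\label{thm:inv}
The system \eqref{six} satisfies {\rm(H)} near $U_*$. There is $\eps_0>0$ such that, for every 2-shock with $V_\pm\in B_{\eps_0}(V_*)$, there are constants $m_0,C>0$ with the following property.

For any $T>0$ and $m\in[0,m_0]$, there are $\nu_j\to0$ and smooth solutions $U^j$ of \eqref{visc} on $[0,T]\times\R$, with $\nu=\nu_j$, such that:
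\begin{itemize}
\item[(i)] $(U^j-\tilde U^{\nu_j})(0,\cdot)$ is supported in a fixed compact set and tends to zero uniformly;
\item[(ii)] $|U^j-\tilde U^{\nu_j}|\le C\sqrt m$ on $[0,T]\times\R$;
\item[(iii)] $U^j\rightharpoonup\bar U+(0,0,0,m\bar E)$ weakly-$*$ in $L^\infty((0,T)\times\R)$, where
\begin{equation}\label{Ebar}
\bar E(t,x)=\mathbf 1_{\{\s t<x<\lambda t\}}-\frac{\lambda-\s}{\s+3a}\,\mathbf 1_{\{-3at<x<\s t\}} .
\end{equation}
\end{itemize}
The same holds if the viscous terms of the first two equations are replaced by the Navier--Stokes terms $0$ and $\nu(\mu(v)u_x/v)_x$, with $\mu$ smooth and positive.
\end{theorem}

Thus a single weak Lax shock has a continuum of inviscid limits, all with $\cE_0=0$. For $m>0$ the limit is not a shift of $\bar U$. It is not a weak solution either, since the last equation of \eqref{six} reduces to $E_t=3aE_x$ when $z=0$.

\medskip
The second system is planar barotropic magnetohydrodynamics (MHD) in Lagrangian coordinates, with unit longitudinal field, for a gas that carries incompressible dust:
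\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&v_t-u_x=0,\qquad u_t+\big(p(v)+b^2/2\big)_x=0,\qquad s_t=0,\\
&\big((v+s)b\big)_t-w_x=0,\qquad w_t-b_x=0 .
\end{aligned}\right.
\end{equation}
Here $b$ and $w$ are the transverse magnetic field and velocity, and $v+s$ is the specific volume. The variable $s$ is the part of it that is due to the dust, and we normalize its reference value to zero. For $s=0$ this is the usual isentropic MHD system. The conserved variables are $U=(V,s,z)$ with $z=((v+s)b,w)$, and
\[
\eta=\eta_0+\tfrac12\big(s^2+w^2+(v+s)b^2\big)
\]
is a strictly convex entropy. We assume $\gamma p(v_*)<1$, which means that the Alfv\'en speed $v_*^{-1/2}$ exceeds $a$. Then $\bar U$ is a slow Lax shock.

By a \emph{single-shock solution} we mean a weak solution on $[0,T]\times\R$ which is smooth up to the boundary on both sides of one smooth curve, has a Lax shock along that curve, and equals $U_\pm$ for large $\pm x$.

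\begin{theorem}\label{thm:mhd}
Assume $\gamma p(v_*)<1$. There are $\eps_0>0$ and, for each $\vartheta\in(0,1)$, a countable set $\mathcal N_\vartheta$ with the following property. Consider a 2-shock with $V_\pm\in B_{\eps_0}(V_*)$ and $v_+\notin\mathcal N_{v_-/v_+}$. For any $T,A,\delta>0$, the system \eqref{mhd} has a single-shock solution $U$ such that
\[
\|U(0)-\bar U(0)\|_{L^\infty}<\delta,\qquad 0<\cE_0:=\int_\R\eta(U(0)|\bar U(0))\,dx<\delta,
\]
and
\begin{equation}\label{amp}
\inf_{X\in\R}\int_\R\eta\big(U(T,x)\,|\,\bar U(T,x-X)\big)\,dx\ge A\,\cE_0 .
\end{equation}
Moreover, there are smooth solutions $U^\nu$ of \eqref{visc} such that $U^\nu-U\to0$ in $L^\infty(0,T;L^2(\R))$.
\end{theorem}

\begin{remark}
1. Theorem \ref{thm:mhd} disproves \eqref{KV} for these shocks, both among entropy solutions with strong traces and among inviscid limits. Hence no functional that is equivalent to the shifted relative entropy can be non-increasing, whatever weights or nonlocal terms it contains.

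2. The two theorems differ in scope. The system \eqref{six} is constructed for the purpose. It is triangular, and its gas variables do converge to the shock. For the physical system \eqref{mhd} we disprove the stability estimate but do not prove non-uniqueness, and the viscosity is that of \eqref{visc}.

3. We use that oscillations of $s$ cross the shock without emitting sound. Entropy waves in a polytropic gas do not have this property, and we leave that case open.
\end{remark}

Section \ref{sec:back} reviews earlier work, and Section \ref{sec:idea} describes the mechanism. Section \ref{sec:ref} puts the two systems in a common form. In Section \ref{sec:mhd} we construct the waves, state the main proposition and deduce Theorem \ref{thm:mhd}. The proposition is proved in Section \ref{sec:prop}, and Theorem \ref{thm:inv} in Section \ref{sec:inv}.

\section{Background and previous results}\label{sec:back}

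The relative entropy method goes back to Dafermos \cite{Daf} and DiPerna \cite{DiP}. With shifts and weights, it gives \eqref{KV} for extremal shocks, among bounded entropy solutions with strong traces \cite{LV,KVarma}. This is the theory of $a$-contraction with shifts. It leads to weak--BV uniqueness for $2\times2$ systems \cite{CKV}. Without traces, one entropy inequality need not give uniqueness \cite{Kr}, which is one reason to work with inviscid limits.

For inviscid limits of the barotropic Navier--Stokes system, Kang and Vasseur treated one weak shock in \cite{KVinv} and two in \cite{KV2}. Chen, Kang and Vasseur \cite{CKaV} then reached all small BV solutions. There are further results for shocks of arbitrary strength \cite{Large}, for the Brenner--Navier--Stokes--Fourier system \cite{EEK}, and for nearly planar data in two dimensions \cite{CCVW}. For general viscous systems, the method gives the time-asymptotic stability of weak shocks of the first and last families \cite{KMV}. In all these works the shocks are extremal, so that all other waves cross them in the same direction.

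For intermediate families, $a$-contraction is known to fail for certain MHD shocks \cite{KVarma,Kang}, and Faile \cite{Faile} gave necessary conditions and sufficient conditions for its local version. These results concern the sign of the time derivative of one functional. They leave open both the estimate \eqref{KV} with a large constant and the uniqueness of the inviscid limit. To our knowledge, Theorem \ref{thm:inv} is the first example in which that uniqueness fails for weak Lax shocks under (H).

Several ideas below come from elsewhere. The reflection of two wave families into each other by an oscillating contact wave is the resonance of Majda and Rosales \cite{MR}. In optics it is the coupled-wave theory of Bragg gratings \cite{KS}. Repeated reflections were used to make solutions of $3\times3$ systems grow by Joly, M\'etivier and Rauch \cite{JMR}, Young \cite{Y} and Jenssen \cite{J}. Under (H), however, there is no $L^2$ amplification near a constant state, so here the energy has to be drawn from the shock. Gaining energy by repeated crossings of a shock is the Fermi mechanism for cosmic rays \cite{Bell}. For light in a shocked photonic crystal it was found numerically by Reed, Solja\v ci\'c and Joannopoulos \cite{RSJ}. The weights in Appendix \ref{app:en} are those of Goodman \cite{G}.

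\section{An overview of the proof}\label{sec:idea}

\emph{Step 1: The gain of a round trip.} The variable $z$ carries a right-going and a left-going wave, and they cross the shock in opposite directions. If a wave crosses once in each direction, and is turned around without loss in between, its amplitude is multiplied by a number $G>1$. In \eqref{mhd} the gain comes from the compression of the medium. In \eqref{six}, $(b,w)$ solves a wave equation in the time $t'$ defined by $dt'=(1+q_0)\,dt-\eta_0\,dx$. This form is closed wherever the gas flow is smooth. By \eqref{D}, $t'$ runs at different rates on the two sides of the shock, and this produces the gain.

\emph{Step 2: Mirrors of vanishing size.} An oscillation of $s$ with wave number of order $k$ and amplitude $\kappa/k$ reflects the waves of one frequency within a distance $1/\kappa$. It is transparent to all other frequencies. We call it a grating. Its size in $L^2\cap L^\infty$ tends to zero as $k\to\infty$.

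\emph{Step 3: The cascade.} The gratings are swept through the shock, so each of them is present on both sides. The Doppler shift is different on the two sides, and this lets us tune each grating to act on one side only. With $2N$ gratings, an incoming wave of size $G^{-N}$ makes $N$ round trips in a thin layer and leaves with size one.

\emph{Step 4: Exact solutions.} We justify the expansion for waves of size $1/k$. This proves Theorem \ref{thm:mhd}. In \eqref{six} the equations for $z$ are linear and do not act on the gas, so we may multiply $z$ by $k$. The energy of the outgoing wave then survives in the weak limit of $E$. The parameters are chosen in the order $N,\kappa,k,\nu$.

\section{Reformulation of the two systems}\label{sec:ref}

The system \eqref{mhd} and the first five equations of \eqref{six} both have the form
\begin{equation}\label{five}
V_t+\big(f_0(V)+(0,\Pi)\big)_x=0,\qquad s_t=0,\qquad z_t+\big(M(V,s)z\big)_x=0,
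\end{equation}
where
\[
(b,w)=\Sigma z,\qquad
\Sigma^{-1}=\begin{pmatrix}1/K&l\\ l&1\end{pmatrix},\qquad
M=-n\begin{pmatrix}0&1\\1&0\end{pmatrix}\Sigma,
\]
and
\[
(K,l,n,\Pi)=
\begin{cases}
(4a^2+s,\ -\eta_0,\ 1+q_0,\ 0)&\text{for \eqref{six}},\\
(1/(v+s),\ 0,\ 1,\ b^2/2)&\text{for \eqref{mhd}}.
\end{cases}
\]
Near $U_*$, the matrix $\Sigma$ is positive definite and $\Sigma M$ is symmetric. With $c=\sqrt K$, the eigenvalues of $M$ are
\[
\lambda_R=\frac{cn}{1-lc},\qquad \lambda_L=-\frac{cn}{1+lc},
\]
with eigenvectors $(1,-c)$ and $(1,c)$. At $z=0$, the flux of \eqref{five} does not depend on $s$, and its Jacobian is $\operatorname{diag}(f_0',0,M)$.

\begin{lemma}\label{lem:H}
The system \eqref{six} satisfies {\rm(H)} near $U_*$.
\end{lemma}

\begin{proof}
The Jacobian is block lower triangular in $(V,s,z,E)$. Its eigenvalues are $\pm\sqrt{-p'(v)}$, $0$, $\lambda_L$, $\lambda_R$ and $-3a$, and they are distinct near $U_*$. The two gas fields are genuinely nonlinear because $p''>0$. The speeds $0$ and $-3a$ are constant. The speeds $\lambda_L,\lambda_R$ depend only on $(V,s)$, and their eigenvectors have no $(V,s)$-component. So these four fields are linearly degenerate.

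For a smooth solution we have $l_t=n_x$ and $K_t=0$. Hence
\[
b_t/K+lw_t=nw_x,\qquad w_t+lb_t=nb_x .
\]
Multiplying by $b$ and $w$ and adding, we find
\begin{equation}\label{wave-en}
\cH_t+\Psi_x=0,\qquad \cH=\tfrac12z\cdot\Sigma z,\qquad \Psi:=-nbw=\tfrac12z\cdot\Sigma Mz .
\end{equation}
Therefore $r_t=3ar_x$, and $\eta=\eta_0+\frac12s^2+\cH+\frac12(E-\cH)^2$ is an entropy. Its Hessian at $U_*$ is $\operatorname{diag}(\nabla^2\eta_0,1,\Sigma,1)>0$.
\end{proof}

From now on, an index $\pm$ means evaluation at $(V,s)=(V_\pm,0)$. We omit it in formulas that hold on each side. We take $\eps_0$ small, so that $\lambda_L<-a_\pm$ and $\max(a_\pm,\s)<\lambda_R$. Set
\[
y=x-\s t,\qquad \mu_i=\lambda_i-\s,\qquad \hat c=c(n+\s l).
\]
Then $\mu_R=(\hat c-\s)/(1-lc)>0$ and $\mu_L=-(\hat c+\s)/(1+lc)<0$. We normalize the eigenvectors $\br_R,\br_L$ of $M$ by
\begin{equation}\label{vec}
\mu_R\br_R=\frac{\sqrt{\hat c-\s}}{\sqrt2\,c}\,(1,-c),\qquad
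\mu_L\br_L=-\frac{\sqrt{\hat c+\s}}{\sqrt2\,c}\,(1,c).
\end{equation}
A direct computation gives
\begin{equation}\label{orth}
\Sigma\br_R=\frac{(c,-1)}{\sqrt{2(\hat c-\s)}},\qquad
\Sigma\br_L=\frac{(c,1)}{\sqrt{2(\hat c+\s)}},\qquad
\br_i\cdot\Sigma\br_j=\frac{\delta_{ij}}{|\mu_i|}.
\end{equation}
Since $n$ does not depend on $s$, we have $\br_i\cdot\Sigma M_s\br_j=\lambda_i\,\br_i\cdot\Sigma_s\br_j$. Also $\Sigma_s=K_sK^{-2}\,\Sigma\operatorname{diag}(1,0)\Sigma$, and $K_s\ne0$. Thus, for $i\ne j$,
\begin{equation}\label{chi}
\text{the $\br_i$-component of $M_s\br_j$ is }|\mu_i|\lambda_i\chi,\qquad \chi:=\br_R\cdot\Sigma_s\br_L\ne0 .
\end{equation}

\section{Proof of Theorem \ref{thm:mhd}}\label{sec:mhd}

Sections \ref{ss:tr}--\ref{ss:main} apply to both systems.

\subsection{Transmission through the shock}\label{ss:tr}
The jump condition for $z$ is $[(M-\s)z]=0$. We define transmission coefficients $T_R,T_L$ and reflection coefficients $T_R',T_L'$ by
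\begin{equation}\label{trans}
\mu_R^-\br_R^-+T_R'\mu_L^-\br_L^-=T_R\mu_R^+\br_R^+,\qquad
\mu_L^+\br_L^++T_L'\mu_R^+\br_R^+=T_L\mu_L^-\br_L^- .
\end{equation}
Take the scalar products with $(c_-,-1)$ and $(c_+,1)$, respectively. By \eqref{vec},
\[
T_R=\frac{2c_+}{c_-+c_+}\sqrt{\frac{\hat c_--\s}{\hat c_+-\s}},\qquad
T_L=\frac{2c_-}{c_-+c_+}\sqrt{\frac{\hat c_++\s}{\hat c_-+\s}} .
\]
If $c_-=c_+$, then $T_R'=T_L'=0$. Put
\begin{equation}\label{gain}
\varrho_\pm=\frac{\hat c_\pm-\s}{\hat c_\pm+\s},\qquad g=\frac{\varrho_-}{\varrho_+},\qquad
G=T_RT_L=\frac{4c_-c_+}{(c_-+c_+)^2}\sqrt g,
\end{equation}
and
\[
d=\frac{1-\varrho_-}{1-\varrho_+},\qquad \beta_\pm=\frac{c_\pm-a_\pm}{c_\pm+a_\pm}.
\]

\begin{lemma}\label{lem:gain}
If $\eps_0$ is small, then $g>1$ and $G>1$ for both systems. Moreover:
\begin{itemize}
\item[(a)] for \eqref{six}, $T_R'=T_L'=0$ and $d\notin g^\ZZ$;
\item[(b)] for \eqref{mhd}, there are countable sets $\mathcal N_\vartheta$ such that, if $v_+\notin\mathcal N_{v_-/v_+}$, none of the numbers $d$, $\varrho_+$, $d\varrho_+$, $\beta_\pm$, $\beta_\pm\varrho_+$, $\beta_\pm/\varrho_+$ belongs to $g^\ZZ$.
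\end{itemize}
\end{lemma}

\begin{proof}
For \eqref{six} we have $c_\pm=2a$, and $\hat c_--\hat c_+=2aD>0$ by \eqref{D}. So $G=\sqrt g>1$. By Cauchy's mean value theorem, $\log d/\log g=-\varrho/(1-\varrho)$ for some $\varrho\in(\varrho_+,\varrho_-)$. Since $\varrho_\pm$ are close to $1/3$, this quotient is close to $-1/2$ and is not an integer.

For \eqref{mhd} we have $\hat c=c=v^{-1/2}$, so $c_->c_+$ and $g>1$. The derivative of $\log\frac{c-\s}{c+\s}$ in $c$ is $2\s/(c^2-\s^2)$. Hence, with $C$ depending only on $V_*$ and $\gamma$,
\[
\log G\ge C^{-1}(c_--c_+)-C(c_--c_+)^2>0
\]
for small $\eps_0$. Part (b) is proved in Appendix \ref{app:res}.
\end{proof}

For \eqref{mhd} we assume from now on that $v_+\notin\mathcal N_{v_-/v_+}$.

\subsection{Construction of the amplitudes}
Fix $T>0$, a real function $h\in C_c^\infty((0,T))$ with $h\not\equiv0$, an integer $N\ge1$, and $\kappa>0$. On the side $\pm y>0$, a grating will couple two amplitudes $R,L$ through
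\begin{equation}\label{mirror}
\frac{R_t}{\mu_R}+R_y=\mp\kappa L,\qquad \frac{L_t}{|\mu_L|}-L_y=\pm\kappa R .
\end{equation}
We solve this system by the Laplace transform. For $\operatorname{Re}\tau>0$, consider
\[
\frac1\Gamma-\Gamma=\Big(\frac1{\mu_R^\pm}+\frac1{|\mu_L^\pm|}\Big)\frac\tau\kappa .
\]
The product of the two roots is $-1$. No root has modulus one, since the left side would then be imaginary. So there is a unique root $\Gamma_\pm(\tau)$ in the open unit disc, and it is analytic in $\tau$. Taking real parts shows that $\operatorname{Re}\Gamma_\pm>0$. It follows that $\Gamma_\pm(\tau)\to1$ as $\kappa\to\infty$, for each fixed $\tau$. Let
\[
\zeta_+=\frac\tau{\mu_R^+}+\kappa\Gamma_+,\qquad \zeta_-=\frac\tau{|\mu_L^-|}+\kappa\Gamma_- .
\]
Then $(R,L)=(1,\Gamma_+)e^{\tau t-\zeta_+y}$ solves \eqref{mirror} for $y>0$, and $(R,L)=(\Gamma_-,1)e^{\tau t+\zeta_-y}$ solves it for $y<0$.

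For a bounded analytic function $\mathfrak m$ on $\{\operatorname{Re}\tau>0\}$, write
\[
\langle\mathfrak m\rangle(t)=\frac1{2\pi\ii}\int_{\operatorname{Re}\tau=1}e^{\tau t}\,\mathfrak m(\tau)\hat h(\tau)\,d\tau,\qquad \hat h(\tau)=\int e^{-\tau t}h(t)\,dt .
\]
This function is smooth. Moving the contour to the right shows that it vanishes for $t\le\inf\operatorname{supp}h$. Set $P_j=G^{j-N}(\Gamma_+\Gamma_-)^j$.

The \emph{trapped} amplitudes are, for $0\le j<N$,
\begin{equation}\label{trapped}
\begin{aligned}
R_j^+&=T_R\langle P_je^{-\zeta_+y}\rangle,& L_j^+&=T_R\langle\Gamma_+P_je^{-\zeta_+y}\rangle&&(y\ge0),\\
L_j^-&=G\langle\Gamma_+P_je^{\zeta_-y}\rangle,& R_{j+1}^-&=\langle P_{j+1}e^{\zeta_-y}\rangle&&(y\le0).
\end{aligned}
\end{equation}
The pairs $(R_j^+,L_j^+)$ and $(R_{j+1}^-,L_j^-)$ solve \eqref{mirror}. The \emph{free} amplitudes are the input and the output,
\begin{equation}\label{io}
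R_0^-=G^{-N}h(t-y/\mu_R^-),\qquad R_N^+=T_R\langle P_N\rangle(t-y/\mu_R^+),
\end{equation}
and the waves reflected by the shock,
\begin{equation}\label{lost}
\begin{aligned}
\check L_j^-&=T_R'\langle P_j\rangle(t-y/\mu_L^-)&&(0\le j\le N),\\
\check R_j^+&=T_L'T_R\langle\Gamma_+P_j\rangle(t-y/\mu_R^+)&&(0\le j<N).
\end{aligned}
\end{equation}
The waves \eqref{lost} are absent for \eqref{six}.

Each amplitude is smooth on its side, up to $y=0$, and vanishes near $(t,y)=(0,0)$. At $t=0$ only $R_0^-$ is nonzero. Since $e^{-\zeta_\pm|y|}$ is a time delay multiplied by a bounded function, all amplitudes are supported, for $0\le t\le T$, in a bounded set that does not depend on $h,N,\kappa$.

\begin{lemma}\label{lem:amp}
Fix $h$ and $N$, and let $\kappa\to\infty$. Then, uniformly for $t\in[0,T]$, the trapped amplitudes tend to zero in $L^2_y$, and $R_N^+\to T_Rh(t-y/\mu_R^+)$ in $L^\infty_y$. For large $\kappa$, the sum of the sup norms of all the amplitudes is at most $C_1\|h\|_{L^\infty}$, where $C_1$ depends only on the shock.
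\end{lemma}

\begin{proof}
For fixed $\tau$ we have $\Gamma_\pm\to1$ and $\zeta_\pm/\kappa\to1$. Hence
\[
\sup_y\big|e^{-\zeta_\pm|y|}-e^{-\kappa|y|}\big|\to0 .
\]
All these multipliers are bounded by one, and $\hat h$ is integrable on the contour. By dominated convergence, each trapped amplitude with index $j$ differs uniformly by $o(1)$ from a fixed multiple of $G^{j-N}h(t)e^{-\kappa|y|}$. Likewise, each free amplitude with index $j$ differs by $o(1)$ from a fixed multiple of $G^{j-N}$ times a translate of $h$. It remains to use $\sum_{j\le N}G^{j-N}\le G/(G-1)$.
\end{proof}

\subsection{Construction of the gratings}
For $i\in\{R,L\}$ and $\omega>0$, consider the phase
\begin{equation}\label{phase}
\phi_{i,\omega}=\omega\Big(t-\frac y{\mu_i}\Big)=\Omega\Big(t-\frac x{\lambda_i}\Big),\qquad \Omega=\frac{\omega\lambda_i}{\mu_i}>0 .
\end{equation}
Here $\omega$ is the frequency at the shock, and $\Omega$ is the frequency at fixed $x$. We have $\mu_R/\lambda_R=(\hat c-\s)/(cn)$ and $\mu_L/\lambda_L=(\hat c+\s)/(cn)$. So $\phi_{R,\omega}$ and $\phi_{L,\omega'}$ have the same $\Omega$ if and only if $\omega=\varrho\,\omega'$. In that case their difference depends only on $x$, and evaluating it on the shock gives
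\begin{equation}\label{bragg}
\phi_{L,\omega'}-\phi_{R,\omega}=(\omega'-\omega)\,x/\s .
\end{equation}

We assign the frequency $\omega_j=g^j$ to $R_j^\pm$ and $\check L_j^-$, and the frequency $\omega_j'=g^j/\varrho_+$ to $L_j^\pm$ and $\check R_j^+$. Then $\omega_j=\varrho_+\omega_j'$ and $\omega_{j+1}=\varrho_-\omega_j'$. Thus $R_j^+,L_j^+$ have a common value $\Omega_j^+$ of $\Omega$, and $R_{j+1}^-,L_j^-$ have a common value $\Omega_j^-$. For $j\in\ZZ$, put
\begin{equation}\label{alpha}
\alpha_j^+=\omega_j'-\omega_j=g^j\,\frac{1-\varrho_+}{\varrho_+},\qquad \alpha_j^-=\omega_j'-\omega_{j+1}=d\,\alpha_j^+ .
\end{equation}
Fix $\psi\in C_c^\infty(\R)$ such that $\psi(x)=1$ on the supports of all the amplitudes for $0\le t\le T$. For $k\ge1$ define
\begin{equation}\label{SZ}
\begin{aligned}
S(x)&=2\psi(x)\operatorname{Re}\sum_\pm\sum_{j=0}^{N-1}S_j^\pm e^{\ii k\alpha_j^\pm x/\s},\qquad S_j^\pm=\frac{\mp\ii\kappa}{\Omega_j^\pm\chi_\pm},\\
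Z(t,y)&=2\operatorname{Re}\sum\mathsf a(t,y)\,e^{\ii k\phi_{i,\omega}}\,\br_i .
\end{aligned}
\end{equation}
On each side, the last sum runs over the amplitudes $\mathsf a$ in \eqref{trapped}--\eqref{lost} that live on that side, each with its family $i$ and its frequency $\omega$. By Lemma \ref{lem:gain}, amplitudes of the same family on the same side have distinct frequencies. Note that $S$ does not depend on $h$, and that $Z$ is linear in $h$.

\subsection{Main proposition}\label{ss:main}

\begin{proposition}\label{prop:main}
Fix $T,h,N,\kappa$. For large $k$, the system \eqref{five} has a single-shock solution $U$ on $[0,T]\times\R$ with
\[
U(0,x)=\bar U(0,x)+k^{-1}\big(0,S(x),Z(0,x)\big).
\]
Its shock lies on a curve $x=\s t+X(t)$, and for $\pm y>0$,
\[
\big|U(t,y+\s t+X(t))-U_\pm-k^{-1}\big(0,S(y+\s t),Z(t,y)\big)\big|+|\dot X(t)|\le Ck^{-2},
\]
where $C$ does not depend on $k$.
\end{proposition}

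\subsection{Proof of Theorem \ref{thm:mhd} from the main proposition}
Fix $h_*\in C_c^\infty((0,T))$ with $h_*\not\equiv0$, and take $h=Hh_*$ with $H\ge1$. In this proof, $c_0$ and $C_2$ do not depend on $N,\kappa,H,k$.

Given $N$, Lemma \ref{lem:amp} lets us fix $\kappa$ such that $\|R_N^+(T)\|_{L^2}^2\ge c_0H^2$. By linearity, this choice does not depend on $H$. The $R$-waves in $y>0$ have distinct wave numbers. So \eqref{orth} and the Riemann--Lebesgue lemma give $\|Z(T)\|_{L^2}^2\ge c_0H^2$ for large $k$, with a smaller $c_0$. Near $U_*$, the relative entropy $\eta(U|U_\pm)$ is comparable to $|U-U_\pm|^2\ge|z|^2$. Proposition \ref{prop:main} therefore shows, after reducing $c_0$ again, that the left side of \eqref{amp} is at least $c_0H^2k^{-2}$ for large $k$. On the other hand, by \eqref{io},
\[
0<\cE_0\le k^{-2}\big(C_2H^2G^{-2N}+C(N,\kappa)\big),
\]
where the last term comes from $S$. We choose $N$ such that $C_2G^{-2N}\le c_0/(2A)$, then $\kappa$, then $H$ such that $C(N,\kappa)\le c_0H^2/(2A)$, and finally $k$ large. This proves \eqref{amp} and the two bounds by $\delta$.

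For the last assertion we use the theorem of Goodman and Xin \cite{GX} (see also \cite{Rou}, where the only condition on the size of the solution is the stability of the shock profiles). It states the following. Consider a strictly hyperbolic system, and a single-shock solution whose shock belongs to a genuinely nonlinear field and has strength below a constant determined by the system. Then there are smooth solutions of \eqref{visc} that converge to it in $L^\infty(0,T;L^2(\R))$ as $\nu\to0$. Near $U_*$, the system \eqref{mhd} is strictly hyperbolic, and its slow fields are genuinely nonlinear since $p''>0$. So the theorem applies when $\eps_0$ is small and $k$ is large. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

In this section, $F$ is the flux of \eqref{five}, and constants may depend on everything except $k$.

\subsection{The approximate solution}

\begin{lemma}\label{lem:app}
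Let $U_1=(0,S(y+\s t),Z(t,y))$. There is $U_2$, smooth on each side and compactly supported, with $|\partial_{t,y}^jU_2|\le C_jk^j$, such that $U^a=U_\pm+k^{-1}U_1+k^{-2}U_2$ has residuals
\[
\mathcal R=U^a_t+(F(U^a)-\s U^a)_y,\qquad \mathcal B=[F(U^a)-\s U^a]
\]
satisfying $|\mathcal R|+|\mathcal B|\le Ck^{-2}$ and $|\mathcal R_t|+|\mathcal B_t|\le Ck^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The jump condition.} At $y=0$, the waves of frequency $\omega_j$ satisfy $R_j^+=T_RR_j^-$ and $\check L_j^-=T_R'R_j^-$. Those of frequency $\omega_j'$ satisfy $L_j^-=T_LL_j^+$ and $\check R_j^+=T_L'L_j^+$. So $[(M-\s)Z]=0$ by \eqref{trans}. Since $S$ is continuous, $[(F'-\s)U_1]=0$. This gives the bounds on $\mathcal B$ for any $U_2$ as in the statement.

\emph{Step 2: The interior expansion.} Let $\mathcal L=\partial_t+(F'(U_\pm)-\s)\partial_y$. Then
\[
\mathcal R=k^{-1}\mathcal LU_1+k^{-2}\mathcal LU_2+k^{-2}\partial_y\mathcal Q+O(k^{-2}),
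\]
where
\[
\mathcal Q=\tfrac12F''(U_\pm)(U_1,U_1)=\big((0,\Pi(Z)),\,0,\,S\,M_sZ\big).
\]
The gratings are annihilated by $\mathcal L$. Each wave contributes $(\mathsf a_t+\mu_i\mathsf a_y)e^{\ii k\phi_{i,\omega}}\br_i$ and its conjugate to $\mathcal LU_1$.

Expand $\mathcal Q$ as a finite sum of terms $f(t,y)e^{\ii k\phi}\mathbf e$, where $\phi$ is linear and $\mathbf e$ is an eigenvector of $F'(U_\pm)-\s$ with eigenvalue $\mu$. Such a term contributes $\ii k^{-1}\phi_yfe^{\ii k\phi}\mathbf e+O(k^{-2})$ to $\mathcal R$. If $\phi\equiv0$, this is $O(k^{-2})$. If $\phi_t+\mu\phi_y\ne0$, we cancel it to order $k^{-2}$ by including
\[
-\frac{\phi_y}{\phi_t+\mu\phi_y}\,fe^{\ii k\phi}\mathbf e
\]
in $U_2$. We call the remaining terms resonant, and we now list them.

\emph{Step 3: Products of two waves.} These occur only for \eqref{mhd} and lie in the gas components. They are resonant only if $\phi$ travels, in the variable $x$, at a speed of modulus $a_\pm$. Two waves of the same family give a phase that is zero or has speed of modulus $c_\pm>a_\pm$. For different families, write
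\[
\phi_{R,\omega}=\xi(ct-x),\qquad \phi_{L,\omega'}=\xi'(ct+x),\qquad \xi'/\xi=\varrho\,\omega'/\omega .
\]
Their sum has a speed of modulus larger than $c$, possibly infinite. Their difference has speed $c(\xi-\xi')/(\xi+\xi')$, whose modulus equals $a_\pm$ exactly when $\xi'/\xi$ is $\beta_\pm$ or $1/\beta_\pm$. For our waves, $\xi'/\xi\in g^\ZZ\cup\varrho_+g^\ZZ$ on both sides. By Lemma \ref{lem:gain}(b), there is no resonance.

\emph{Step 4: Products of a wave and a grating.} These lie in the $z$-components. Multiplication by $e^{\pm\ii k\alpha x/\s}$, with $\alpha>0$, keeps $\Omega$ and changes the wave number. So the product can only be resonant for the opposite family. By \eqref{bragg}, this requires
\[
\alpha=\omega(1/\varrho-1)\ \text{ for an $R$-wave},\qquad \alpha=\omega(1-\varrho)\ \text{ for an $L$-wave}.
\]
The required values are:
\[
\begin{array}{c|ccccc}
\text{wave}&R_j^+,\ L_j^+&L_j^-&R_j^-&\check R_j^+&\check L_j^-\\ \hline
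\alpha&\alpha_j^+&\alpha_j^-&\alpha_{j-1}^-&\alpha_j^+/\varrho_+&\varrho_+\alpha_j^-
\end{array}
\]
The gratings present are $\alpha_j^\pm$ with $0\le j<N$. By \eqref{alpha} and Lemma \ref{lem:gain}, the numbers $\alpha_j^\pm$, $j\in\ZZ$, are pairwise distinct. For \eqref{mhd}, they also differ from the last two entries of the table. So the free waves meet no resonant grating, and they are not forced. Their amplitudes satisfy $\mathsf a_t+\mu_i\mathsf a_y=0$, as required.

Each trapped pair is coupled only by its own grating $S_j^\pm$. Use \eqref{chi}, \eqref{bragg} and $\partial_y\phi_{i,\omega}=-\Omega/\lambda_i$. The resonant terms of order $k^{-1}$ cancel if and only if
\[
\frac{R_t}{\mu_R}+R_y=\ii\Omega_j^\pm\chi_\pm\overline{S_j^\pm}\,L,\qquad
\frac{L_t}{|\mu_L|}-L_y=\ii\Omega_j^\pm\chi_\pm S_j^\pm R .
\]
By the choice of $S_j^\pm$, this is \eqref{mirror}. Hence $\mathcal R=O(k^{-2})$. Each derivative of the remainders costs at most a factor $k$, which gives the other bounds.
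\end{proof}

\subsection{The exact solution}
We use the local theory of shock fronts as a free boundary problem \cite{LY}. Consider piecewise smooth compatible data with one Lax shock, and assume that the jump and the eigenvectors of the outgoing characteristics form a basis. Then there is a unique local piecewise smooth solution. It continues as long as these conditions hold uniformly and its one-sided $C^1$ norms stay bounded.

Our data are compatible to all orders. Indeed, near the origin they agree with the exact solution $\bar U+k^{-1}(0,S(x),0)$. At $\bar U$, the outgoing fields are $\lambda_L^-$, $-a_-$, $0$ on the left and $\lambda_R^+$ on the right. In the $V$-block, the eigenvector $(1,a_-)$ and the jump $[v](1,-\s)$ are independent. In the $z$-block, $(1,c_-)$ and $(1,-c_+)$ are independent. So the basis condition holds near $U_\pm$, and it suffices to prove a priori bounds.

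Redefine $y=x-\s t-X(t)$, and put $\mathbb A=F'(U)-\s-\dot X$. Then
\[
U_t+\mathbb AU_y=0\quad(y\ne0),\qquad [F(U)]=(\s+\dot X)[U].
\]
Let $W=U-U^a$. Assume that on an interval $[0,t_1]\subset[0,T]$,
\begin{equation}\label{boot}
|W|+|\dot X|\le k^{-3/2},\qquad |W_t|+|W_y|+|\ddot X|\le1 .
\end{equation}
For large $k$, the matrix $\mathbb A$ is then uniformly invertible and strictly hyperbolic, and its first derivatives are bounded.

We claim that if $Y_t+\mathbb AY_y=f$ for $y\ne0$, and $[\mathbb AY]-\xi(t)[U]=\varphi(t)$, then
\begin{equation}\label{lin}
\|Y(t)\|_\infty+|\xi(t)|\le C\Big(\|Y(0)\|_\infty+\sup_{[0,t]}|\varphi|+\int_0^t\|f\|_\infty\,dt'\Big).
\end{equation}
Decompose $Y$ in the eigenvectors of $\mathbb A$. Along its own characteristic, each component has derivative $O(|Y|+|f|)$. A characteristic that enters the shock can be followed back to $t=0$ without meeting $y=0$. By the basis condition, the jump relation bounds $\xi$ and the outgoing traces by $\varphi$ and the incoming traces. An outgoing characteristic can be followed back to $t=0$ or to $y=0$. Gronwall's inequality gives \eqref{lin}.

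The function $W$ satisfies $W(0)=O(k^{-2})$ and
\begin{equation}\label{W}
W_t+\mathbb AW_y=-\big(F'(U)-F'(U^a)-\dot X\big)U^a_y-\mathcal R=O\big(|W|+|\dot X|+k^{-2}\big).
\end{equation}
The jump condition and \eqref{boot} give
\[
[\mathbb AW]-\dot X[U]=-\mathcal B+O\big(|W|^2+|\dot X||W|\big)=O(k^{-2}).
\]
So $|W|+|\dot X|\le Ck^{-2}$, by \eqref{lin} and Gronwall's inequality. Then \eqref{W} yields $|W_y|\le C(|W_t|+k^{-2})$.

Next let $Y=W_t$. We have $Y(0)=O(k^{-1})$ by \eqref{W}. Differentiate \eqref{W} and the jump condition in $t$. Since $U^a_{ty}=O(k)$, we obtain
\[
Y_t+\mathbb AY_y=O\big(|Y|+|\ddot X|+k^{-1}\big),\qquad
[\mathbb AY]-\ddot X[U]=-\mathcal B_t+O(k^{-2})=O(k^{-1}).
\]
Hence $|W_t|+|W_y|+|\ddot X|\le Ck^{-1}$. For large $k$ these bounds improve \eqref{boot}. So the solution exists on $[0,T]$ and satisfies the stated estimate. It equals $U_\pm$ for large $\pm x$ by finite speed of propagation. \qed

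\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

Hypothesis (H) is Lemma \ref{lem:H}. For $m=0$ we take $U^j=\tilde U^{\nu_j}$. Let $0<m\le1$, and let $y=x-\s t$ again.

\subsection{Inviscid solutions}\label{ss:inviscid}
Take $h$ with $0\le h\le h_m:=\sqrt{m\mu_R^+}/T_R$. Given $N$, take $\kappa$ large as in Lemma \ref{lem:amp}, and apply Proposition \ref{prop:main}. Since $\Pi=0$, the gas equations are closed. So $V$ is the unperturbed shock, $X\equiv0$, and $s=S(x)/k$. The equation for $z$ is linear, and we multiply its solution by $k$. This gives an exact solution $z^0=Z+O(k^{-1})$ with $z^0(0)=Z(0)$.

The last equation of \eqref{six} is
\begin{equation}\label{Eeq}
E_t+(-3aE+\Phi)_x=0,\qquad \Phi:=3a\cH+\Psi .
\end{equation}
We solve it with $E(0)=\cH(0)$. By \eqref{wave-en}, $r=E-\cH$ is transported with speed $-3a$ off the shock. So $r=0$ for $y>0$, and the jump condition gives
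\[
r(t,0-)=-\frac{[\Psi-\s\cH]}{\s+3a}.
\]
We obtain a piecewise smooth solution $U^0=(V,s,z^0,E^0)$ of \eqref{six}. By Lemma \ref{lem:amp}, for large $k$,
\begin{equation}\label{sup0}
\|z^0\|_\infty\le C\sqrt m,\qquad \|E^0\|_\infty\le Cm,
\end{equation}
where $C$ depends only on the shock. The initial perturbation is smooth and is supported in a fixed compact set. It satisfies
\begin{equation}\label{data}
\|U^0(0)-\bar U(0)\|_\infty\le CG^{-N}+C(N,\kappa)k^{-1}.
\end{equation}

We now take successive weak-$*$ limits. As $k\to\infty$, we have $s\to0$ and $z^0\rightharpoonup0$. Waves of the same family have distinct frequencies, so \eqref{wave-en} and \eqref{orth} give
\[
\cH\rightharpoonup\sum\frac{|\mathsf a|^2}{|\mu_i|},\qquad \Psi\rightharpoonup\sum\lambda_i\frac{|\mathsf a|^2}{|\mu_i|}.
\]
As $\kappa\to\infty$, only the input and the output remain, by Lemma \ref{lem:amp}. As $N\to\infty$, the input vanishes. Finally, let $h\to h_m$ almost everywhere on $(0,T)$. Since $\lambda_R^+=\lambda$, the iterated limits are
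\begin{equation}\label{quad}
\cH\rightharpoonup m\mathbf 1_{\{\s t<x<\lambda t\}},\qquad
\Phi\rightharpoonup m(\lambda+3a)\mathbf 1_{\{\s t<x<\lambda t\}} .
\end{equation}
Equation \eqref{Eeq} is linear in $(E,\Phi)$ and passes to the limit, with zero initial value. Its unique bounded solution with the source \eqref{quad} is $m\bar E$, as one checks from the jump conditions on the three lines in \eqref{Ebar}. Thus the iterated limit of $U^0$ is the function in (iii).

\subsection{Viscous solutions}
Fix $h,N,\kappa,k$, with $k$ so large that $\|S/k\|_\infty\le\min(\eps_0,\sqrt m)$. Below, $C_0$ denotes constants that depend only on the system. For either choice of viscosity, the profile of a weak shock satisfies
\begin{equation}\label{prof}
\|\tilde V'\|_{L^1}+\|\tilde V'\|_{L^\infty}\le C_0\eps_0,\qquad |\tilde V''|\le C_0|\tilde V'|,
\end{equation}
and its derivatives decay exponentially. See \cite{MP} for \eqref{visc}. For Navier--Stokes, this follows from the scalar first-order equation for $\tilde v$, as in \cite{KV2}.

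We set $V^\nu=\tilde V(y/\nu)$, and we let $s^\nu$ solve $s_t=\nu s_{xx}$ with initial value $S/k$. Then $|s^\nu|\le\|S/k\|_\infty$, and $s^\nu\to S/k$ uniformly with all derivatives. The remaining equations of \eqref{visc} are linear and parabolic. We solve them in turn, with the initial values $z^0(0)$ and $E^0(0)$. In the variables $(t,y)$, both have the form
\begin{equation}\label{par}
\xi_t+(B^\nu\xi+f^\nu)_y=\nu\xi_{yy},
\end{equation}
where
\[
(\xi,B^\nu,f^\nu)=\big(z^\nu,\ M(V^\nu,s^\nu)-\s,\ 0\big)
\quad\text{or}\quad
\big(E^\nu,\ -3a-\s,\ \Phi(V^\nu,s^\nu,z^\nu)\big).
\]
We write $\xi^0,B^0,f^0$ for the corresponding inviscid quantities.

\begin{lemma}\label{lem:en}
If $\eps_0$ is small, then smooth decaying solutions of $Y_t+B^\nu Y_y-\nu Y_{yy}=\varphi$ satisfy, uniformly for $\nu\in(0,1]$ and $t\le T$,
\[
\|Y(t)\|_{L^2}^2\le C\|Y(0)\|_{L^2}^2+C\int_0^t\|\varphi\|_{L^2}^2\,dt' .
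\]
\end{lemma}

The proof is in Appendix \ref{app:en}. The constant $C$ depends on the gratings, but $\eps_0$ does not.

\begin{lemma}\label{lem:conv}
Assume that $f^\nu\to f^0$ in $L^\infty_tL^2_y$, and that each $\partial_t^jf^\nu$ is bounded in $L^\infty_t(L^2_y\cap L^\infty_y)$. Then $\xi$ has the same two properties, with limit $\xi^0$, and
\begin{equation}\label{supnu}
\limsup_{\nu\to0}\|\xi\|_\infty\le C_0\Big(\|\xi^0\|_\infty+\limsup_{\nu\to0}\|f^\nu\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $B^\nu$ is within $C_0\eps_0$ of a constant diagonalizable matrix $B_*$ with real nonzero eigenvalues. The Green function of $\nu\partial_y-B_*$ has an $L^1$ norm independent of $\nu$. Absorbing $B^\nu-B_*$, we get
\begin{equation}\label{ode}
\|\varphi\|_{L^q}\le C_0\|\nu\varphi_y-B^\nu\varphi\|_{L^q},\qquad \varphi\in W^{1,q}(\R),\quad q=2,\infty .
\end{equation}
Let $Y=\nu\xi_y-B^\nu\xi-f^\nu$. By \eqref{par},
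\begin{equation}\label{Y}
Y_y=\xi_t,\qquad Y_t+B^\nu Y_y-\nu Y_{yy}=-B^\nu_t\xi-f^\nu_t .
\end{equation}

\emph{Bounds.} All time derivatives of $B^\nu$ are bounded, because $V^\nu$ is stationary. Differentiating the definition of $Y$ in $t$ and using \eqref{ode}, we find
\begin{equation}\label{xiY}
\|\partial_t^j\xi\|_{L^q}\le C_j\Big(1+\sum_{i\le j}\|\partial_t^iY\|_{L^q}\Big),\qquad q=2,\infty .
\end{equation}
By \eqref{Y}, the source in the equation for $\partial_t^jY$ involves only $\partial_t^{j+1}f^\nu$ and $\partial_t^i\xi$ with $i\le j$. The initial values of $z^\nu$ and $E^\nu$ are smooth and vanish near $y=0$. So the equations show that $\partial_t^jY(0)$ is bounded in $L^2$. Lemma \ref{lem:en} and Gronwall's inequality now bound all $\partial_t^jY$ and $\partial_t^j\xi$ in $L^\infty_tL^2_y$. Since $Y_y=\xi_t$, each $\partial_t^jY$ is bounded in $L^\infty_tH^1_y$. Then \eqref{xiY} gives the $L^\infty$ bounds.

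\emph{Convergence.} By the jump condition, $Y^0=-B^0\xi^0-f^0$ is continuous at $y=0$. It is piecewise smooth and compactly supported, and it satisfies \eqref{Y} with $\nu=0$. Let $\check\xi$ and $\check Y$ be the mollifications of $\xi^0$ and $Y^0$ in $y$ at the scale $\sqrt\nu$. Then $\nu\check\xi_y$ and $\nu\check Y_{yy}$ tend to zero in $L^\infty_tL^2_y$. The coefficients $B^\nu,B^\nu_t$ converge boundedly to $B^0,B^0_t$, and uniformly away from $y=0$. Also $f^\nu_t\to f^0_t$ in $L^\infty_tL^2_y$, by interpolation in time. Therefore \eqref{ode} gives
\[
\|(\xi-\check\xi)(t)\|_{L^2}\le C_0\|(Y-\check Y)(t)\|_{L^2}+o(1).
\]
Moreover, $Y-\check Y$ solves the equation of Lemma \ref{lem:en} with initial value $o(1)$ and source $-B^\nu_t(\xi-\check\xi)+o(1)$ in $L^2$. By Gronwall's inequality, $Y\to Y^0$ and $\xi\to\xi^0$ in $L^\infty_tL^2_y$. The $H^1$ bound then shows that $Y\to Y^0$ uniformly. Now \eqref{ode} with $q=\infty$ gives \eqref{supnu}.
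\end{proof}

\subsection{Conclusion}
Apply Lemma \ref{lem:conv} first to $z^\nu$. Since $\Phi$ is a quadratic form in $z$, its hypotheses then hold for $E^\nu$. Thus $U^\nu=(V^\nu,s^\nu,z^\nu,E^\nu)$ satisfies $U^\nu-U^0\to0$ in $L^\infty_tL^2_y$. By \eqref{sup0} and \eqref{supnu}, for small $\nu$,
\[
|U^\nu-\tilde U^\nu|\le C\sqrt m,
\]
where $C$ depends only on the shock. We choose $\eps_0$ and $m_0$ so small that these values stay in the neighborhood where (H) holds. Also $(U^\nu-\tilde U^\nu)(0)=(U^0-\bar U)(0)$, which is controlled by \eqref{data}.

The weak-$*$ topology is metrizable on bounded subsets of $L^\infty$. So we can choose $h,N,\kappa,k,\nu$, in this order, along a diagonal sequence that realizes the iterated limit of Section \ref{ss:inviscid} and makes the right side of \eqref{data} tend to zero. This sequence satisfies (i)--(iii). \qed

\appendix

\section{Proof of Lemma \ref{lem:gain}(b)}\label{app:res}

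Fix $\vartheta=v_-/v_+\in(0,1)$, and let $\mathsf x=\s/c_+$. This is a constant multiple of $v_+^{-\gamma/2}$, so it is injective in $v_+$. With $\Theta(\mathsf x)=(1-\mathsf x)/(1+\mathsf x)$, we have
\[
\varrho_+=\Theta(\mathsf x),\qquad \varrho_-=\Theta(\sqrt\vartheta\,\mathsf x),\qquad
\beta_\pm=\Theta(e_\pm\mathsf x),\qquad d=\frac{\sqrt\vartheta\,(1+\mathsf x)}{1+\sqrt\vartheta\,\mathsf x}.
\]
Here $e_+=a_+/\s$ and $e_-=\sqrt\vartheta\,a_-/\s$ depend only on $\vartheta$. By \eqref{RH} and the strict convexity of $t\mapsto t^\gamma$,
\[
e_+^2=\vartheta\,\frac{\gamma(\vartheta^{-1}-1)}{\vartheta^{-\gamma}-1}<\vartheta,\qquad
e_-^2=\frac{\gamma(1-\vartheta)}{1-\vartheta^\gamma}>1 .
\]
So the four rational functions $\varrho_\pm,\beta_\pm$ of $\mathsf x$ have four distinct positive zeros, and no positive pole. Hence no nontrivial product of their integer powers is identically one. They all equal one at $\mathsf x=0$, whereas $d=\sqrt\vartheta$ there. Thus $d$ is not such a product.

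Each of the countably many relations excluded in (b) is therefore a nontrivial rational equation in $\mathsf x$, and has finitely many solutions. We let $\mathcal N_\vartheta$ be the set of the corresponding values of $v_+$. \qed

\section{Proof of Lemma \ref{lem:en}}\label{app:en}

The scalar case has constant coefficients and is immediate. In the matrix case, let $\theta=|\partial_yV^\nu|$. By \eqref{prof},
\[
\int_\R\theta\,dy+\nu\|\theta\|_\infty\le C_0\eps_0,\qquad \nu|\partial_y^2V^\nu|\le C_0\theta .
\]
Write $Y=Y_R(1,-c)+Y_L(1,c)$, with $c$ evaluated at $s^\nu$. For $i=R,L$,
\[
\partial_tY_i+\mu_i\partial_yY_i-\nu\partial_y^2Y_i=\varphi_i,\qquad
|\varphi_i|\le C\big(|\varphi|+|Y|+\nu|Y_y|\big),
\]
because $c=\sqrt{4a^2+s^\nu}$ has bounded derivatives. Here $\mu_i=\mu_i(V^\nu,s^\nu)$ has a fixed sign, $|\mu_i|\ge a/2$, and $|\partial_y\mu_i|\le C+C_0\theta$. Multiply by $\varpi_iY_i$, where
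\[
\varpi_i=\exp\Big(-\Lambda\operatorname{sgn}(\mu_i)\int_0^y\theta\,dy'\Big).
\]
We have $-(\varpi_i\mu_i)_y=(\Lambda|\mu_i|\theta-\partial_y\mu_i)\varpi_i$. Fix $\Lambda$, depending only on the system, such that this is at least $(2\theta-C)\varpi_i$. For small $\eps_0$, we have $1/2\le\varpi_i\le2$. Integration by parts gives
\[
\frac12\frac d{dt}\int\varpi_iY_i^2+\int\varpi_i\big(\theta Y_i^2+\nu|\partial_yY_i|^2\big)
\le C\int\big(Y_i^2+|\varphi_iY_i|\big)+\nu\Lambda\int\varpi_i\theta|Y_i||\partial_yY_i| .
\]
The last term is at most
\[
\frac\nu2\int\varpi_i|\partial_yY_i|^2+C_0\Lambda^2\eps_0\int\varpi_i\theta Y_i^2,
\]
and it is absorbed when $\eps_0$ is small. We sum over $i$, absorb the term $C\nu\int|Y||Y_y|$ by Young's inequality, and apply Gronwall's inequality. \qed

\begin{thebibliography}{99}

\bibitem{Bell} A.~R. Bell, The acceleration of cosmic rays in shock fronts I, \emph{Mon. Not. R. Astron. Soc.} 182 (1978), 147--156.

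\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{BDS} Y. Brenier, C. De Lellis and L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011), 351--361.

\bibitem{CCVW} G. Chen, J. Cheng, A.~F. Vasseur and Y. Wang, Uniqueness and stability of planar shock wave to 2D compressible Euler equations in the vanishing viscosity limit of compressible Navier--Stokes equations, arXiv:2610.10341.

\bibitem{CKaV} G. Chen, M.-J. Kang and A.~F. Vasseur, From Navier--Stokes to BV solutions of the barotropic Euler equations, arXiv:2401.09305.

\bibitem{CKV} G. Chen, S.~G. Krupa and A.~F. Vasseur, Uniqueness and weak-BV stability for $2\times2$ conservation laws, \emph{Arch. Ration. Mech. Anal.} 246 (2022), 299--332.

\bibitem{Daf} C.~M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

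\bibitem{DiP} R.~J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{EEK} S. Eo, N. Eun and M.-J. Kang, Stability of a Riemann shock in a physical class: from Brenner--Navier--Stokes--Fourier to Euler, arXiv:2411.03613.

\bibitem{Faile} C. Faile, Necessary and sufficient conditions for $a$-contraction, arXiv:2504.03920.

\bibitem{G} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986), 325--344.

\bibitem{GX} J. Goodman and Z. Xin, Viscous limits for piecewise smooth solutions to systems of conservation laws, \emph{Arch. Rational Mech. Anal.} 121 (1992), 235--265.

\bibitem{J} H.~K. Jenssen, Blowup for systems of conservation laws, \emph{SIAM J. Math. Anal.} 31 (2000), 894--908.

\bibitem{JMR} J.-L. Joly, G. M\'etivier and J. Rauch, A nonlinear instability for $3\times3$ systems of conservation laws, \emph{Comm. Math. Phys.} 162 (1994), 47--59.

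\bibitem{Kang} M.-J. Kang, Non-contraction of intermediate admissible discontinuities for 3-D planar isentropic magnetohydrodynamics, arXiv:1510.02194.

\bibitem{KVarma} M.-J. Kang and A.~F. Vasseur, Criteria on contractions for entropic discontinuities of systems of conservation laws, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 343--391.

\bibitem{KVinv} M.-J. Kang and A.~F. Vasseur, Uniqueness and stability of entropy shocks to the isentropic Euler system in a class of inviscid limits from a large family of Navier--Stokes systems, \emph{Invent. Math.} 224 (2021), 55--146.

\bibitem{KV2} M.-J. Kang and A.~F. Vasseur, Well-posedness of the Riemann problem with two shocks for the isentropic Euler system in a class of vanishing physical viscosity limits, \emph{J. Differential Equations} 338 (2022), 128--226.

\bibitem{KS} H. Kogelnik and C.~V. Shank, Coupled-wave theory of distributed feedback lasers, \emph{J. Appl. Phys.} 43 (1972), 2327--2335.

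\bibitem{Kr} S.~G. Krupa, The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture, arXiv:2609.09353.

\bibitem{KMV} Y.-S. Kwon, J. Meng and A.~F. Vasseur, $a$-contraction applied to the time-asymptotic stability of weak shocks for a general 1-D viscous system, arXiv:2611.01258.

\bibitem{LV} N. Leger and A.~F. Vasseur, Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 271--302.

\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.

\bibitem{MP} A. Majda and R.~L. Pego, Stable viscosity matrices for systems of conservation laws, \emph{J. Differential Equations} 56 (1985), 229--262.

\bibitem{MR} A. Majda and R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves I, \emph{Stud. Appl. Math.} 71 (1984), 149--179.

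\bibitem{RSJ} E.~J. Reed, M. Solja\v ci\'c and J.~D. Joannopoulos, Color of shock waves in photonic crystals, \emph{Phys. Rev. Lett.} 90 (2003), 203904.

\bibitem{Rou} F. Rousset, Viscous approximations of strong shocks of systems of conservation laws, \emph{SIAM J. Math. Anal.} 35 (2003), 492--519.

\bibitem{Y} R. Young, Exact solutions to degenerate conservation laws, \emph{SIAM J. Math. Anal.} 30 (1999), 537--558.

\bibitem{Large} Orbital stability and the vanishing viscosity limit for barotropic Navier--Stokes shocks of arbitrary strength, preprint, arXiv:2612.44982.

\end{thebibliography}

\end{document}
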